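\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hs}{\widehat{\sigma}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sim}{Sim}
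\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\KL}{KL}

\title[An entropy proof of the Khintchine dichotomy]{An entropy proof of the Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\'enard, He and Zhang that irreducible self-similar measures on $\R^d$ satisfy Khintchine's dichotomy and Schmidt's counting asymptotic, under the original hypotheses.

No sum-product or projection theorem is used. The associated random walk on the space of lattices is shown to have high dimension by applying Shannon's inequalities to a projective frame and examining the case of equality. The counting asymptotic then follows from one truncation, for every $d$ and every approximation function.
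\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an integer $d\geq1$. A similarity of $\R^d$ is a map $\phi(s)=r_\phi O_\phi s+b_\phi$ with $r_\phi>0$, $O_\phi\in O(d)$ and $b_\phi\in\R^d$. We consider a probability measure $\lambda$ on the group $\Sim(\R^d)$ of these maps, subject to two conditions. It is \emph{irreducible}: the only affine subspace preserved by $\lambda$-almost every $\phi$ is $\R^d$. It has a \emph{finite exponential moment}: the function $r_\phi^\eps+r_\phi^{-\eps}+\|b_\phi\|^\eps$ is $\lambda$-integrable for some $\eps>0$. A probability measure $\sigma$ on $\R^d$ with
\[\sigma=\int\phi_\star\sigma\dd\lambda(\phi)\]
is called \emph{$\lambda$-stationary}, or \emph{self-similar}. The middle-thirds Cantor measure is the basic example. In general the maps may overlap, some may expand, and $\sigma$ may have unbounded support.

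For $\psi:\N\to\R_{\geq0}$, let $W(\psi)$ be the set of $s\in\R^d$ for which $\|qs-p\|_\infty<\psi(q)$ has infinitely many solutions $(p,q)\in\Z^d\times\N$. Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{BHZ25}.

\begin{thm}[B\'enard--He--Zhang]\label{main}
Let $\lambda$ be an irreducible probability measure on $\Sim(\R^d)$ with a finite exponential moment, and let $\sigma$ be $\lambda$-stationary. For every non-increasing $\psi:\N\to\R_{\geq0}$,
\[\sigma(W(\psi))=\begin{cases}0&\text{if }\sum_q\psi(q)^d<\infty,\\ 1&\text{if }\sum_q\psi(q)^d=\infty.\end{cases}\]
In the second case, $\sigma$-almost every $s$ satisfies, as $n\to\infty$,
\[\#\{(p,q)\in\Z^d\times\{0,\dots,n\}:\|qs-p\|_\infty<\psi(q)\}\sim2^d\sum_{q=0}^n\psi(q)^d.\]
\end{thm}

For Lebesgue measure these are theorems of Khintchine \cite{Khi} and Schmidt \cite{Sch}. The fractal problem comes from questions of Mahler \cite{Mah} and Kleinbock--Lindenstrauss--Weiss \cite{KLW}. It was first studied for particular functions $\psi$, for instance in \cite{KLW,EFS,SW}. Khalil--Luethi \cite{KL} obtained the dichotomy for certain rational systems of large dimension. B\'enard--He--Zhang then proved it for all self-similar measures, first on the line \cite{BHZ24} and then in the above form \cite{BHZ25}. Both papers use the multislicing method of B\'enard--He \cite{BH}, which is built on the discretized projection theorems of Bourgain \cite{Bou} and He \cite{He}, and so on the sum-product theorem. The later extensions that we know of \cite{AG,Shao,Zhang} invoke the results of \cite{BHZ25} or adapt its method.

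\medskip
Like these works, we go through a dynamical statement. Let $X$ be the space of lattices of covolume $1$ in $\R^{d+1}$, with Haar probability measure $m_X$, and set
\[a(t)=t^{-\frac d{d+1}}\begin{pmatrix}tI_d&0\\0&1\end{pmatrix},\qquad u(s)=\begin{pmatrix}I_d&s\\0&1\end{pmatrix}.\]
The height $\hgt(x)\geq1$ of a lattice and the norm $\|\cdot\|_{\Lip}$ are defined in Section~\ref{S2}.

\begin{thm}[Effective equidistribution]\label{equi}
Let $\sigma$ be as in Theorem~\ref{main}. There are $C,c>0$ such that for all $x\in X$, $t\geq1$ and all bounded Lipschitz $f:X\to\R$,
\[\Bigl|\int f(a(t)u(s)x)\dd\sigma(s)-m_X(f)\Bigr|\leq C\|f\|_{\Lip}\hgt(x)\,t^{-c}.\]
\end{thm}

This is a form of \cite[Theorem 1.2]{BHZ25} for $\SL_{d+1}(\Z)$. Other lattices of $\SL_{d+1}(\R)$, which are allowed there, play no role in Theorem~\ref{main} and are not considered here.

\medskip
We now outline the proof. Following Simmons--Weiss \cite{SW}, one attaches to $\lambda$ a random walk $(x_n)$ on $X$. The main difficulty is to show that $x_n$ has almost full dimension, outside an event of exponentially small probability (Proposition~\ref{highdim}). In \cite{BHZ25}, a small positive dimension is obtained first and is then raised by repeated use of multislicing. We instead condition the walk on an event of subexponential probability, chosen to make its dimension $\alpha\geq0$ as small as possible, and we compute $\alpha$ in three steps.

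First, the random flags that govern the walk are indexed by points of projective space, and $d+2$ random points form a projective frame. Only scalar matrices fix a frame. This fact and the chain rule for entropy show that the walk cannot lose dimension (Lemma~\ref{frame}).

Second, minimality of $\alpha$ forces equality in that estimate. Equality has two consequences: the walk reveals new information at rate at most $\alpha/(d+2)$, and its position is almost independent of its recent increments.

Third, this independence lets us translate the position by many copies of $\sigma$ without changing its law. A long sum of such copies has dimension close to $d$ (Proposition~\ref{flat}), so information is revealed at rate $d$ (Lemma~\ref{gain}). Hence $\alpha=d(d+2)=\dim X$.

Besides projection theorems and multislicing, this removes the initial dimension estimate, the regularity of $\sigma$ near algebraic varieties, and the study of algebraic obstructions. The counting argument also becomes shorter. We truncate each Siegel transform at a multiple of the expected number of solutions so far. One variance estimate then covers $d=1$ and $d\geq2$, and both large and small $\psi$.

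No result of \cite{BH,BHZ24,BHZ25} is used. Apart from textbook probability, entropy and geometry of numbers, we quote three results, all of which are also used in \cite{BHZ25}. They are the Bougerol--Picard criterion \eqref{lyap}, the decay of matrix coefficients (Fact~\ref{mixing}), and the mean and variance of primitive Siegel transforms (Fact~\ref{rogers}).

\medskip
\noindent\emph{Sources of the ideas.} The passage from high dimension to single and double equidistribution in Section~\ref{S7} follows \cite{BHZ24,BHZ25}, as does the decomposition into geometric blocks in Section~\ref{S8}. Section~\ref{S5} is the argument of Eskin--Margulis \cite{EM} and Eskin--Margulis--Mozes \cite{EMM}. Lemma~\ref{frame} is an entropy counterpart of the subcritical estimates in \cite{BH,BHZ25,Lin}, where submodularity and sums of independent random subspaces already appear. The second step is a finite-scale version of the principle that vanishing Furstenberg entropy means invariance \cite{Fur,Led}; see \cite{BRH} for recent work on that principle.

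Flattening statements like Proposition~\ref{flat} are due to Kaufman \cite{Kau} and Tsujii \cite{Tsu} on the line and to Khalil \cite{Kha} in higher dimension; see also \cite{BKS,BY}. We give a direct proof, in the transfer operator spirit of \cite{Tsu}, which allows unbounded support. Paying for a conditioning with relative entropy is a standard device, used for instance by Marton \cite{Mar}. The resampling in Lemma~\ref{gain} is modelled on Tao's entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao}. The truncation and subsequence arguments of Section~\ref{S8} are those of the strong law of large numbers, as in \cite{Ete}.

\medskip
\noindent{\bf Structure of the paper.} Sections~\ref{S2} and~\ref{S3} contain notation and moment bounds. Section~\ref{S4} proves flattening, and Section~\ref{S5} proves recurrence. Section~\ref{S6}, the core of the paper, establishes high dimension. Theorem~\ref{equi} is deduced in Section~\ref{S7}, and Theorem~\ref{main} in Section~\ref{S8}.

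\section{Notations}\label{S2}

The measures $\lambda$ and $\sigma$ of Theorem~\ref{main} are fixed from now on.

\medskip
\noindent{\bf Lattices.} Let $G=\SL_{d+1}(\R)$, with Lie algebra $\kg$ of dimension $D=d(d+2)$. Matrices of determinant $-1$ also act on $X$ and preserve $m_X$, so orientation will not matter. For $x\in X$, let $\hgt_i(x)$ be the inverse of the least covolume of a rank $i$ subgroup of $x$. Thus $\hgt_0=\hgt_{d+1}=1$. Put $\hgt=\max_i\hgt_i$.

\medskip
\noindent{\bf Metric.} The Hilbert--Schmidt norm on $\kg$ gives a right-invariant metric on $G$ and a quotient metric on $X$. We have $\dist(gx,gy)\leq\|\Ad g\|\dist(x,y)$, and $\hgt$ varies by a bounded factor on unit balls. The norm $\|f\|_{\Lip}$ is the sum of $\sup|f|$ and the Lipschitz constant of $f$.

By Minkowski's second theorem, $x$ contains a basis of $\R^{d+1}$ made of vectors of length $O(\hgt(x)^d)$. If $g\neq I$ fixes $x$, then $g-I$ maps one of them to a nonzero vector of $x$, so $\|g-I\|\gg\hgt(x)^{-d-1}$. Therefore
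\begin{equation}\label{chart}
M\mapsto\exp(M)x\ \text{ is uniformly bi-Lipschitz on }\{M\in\kg:\|M\|\leq c\hgt(x)^{-d-1}\}.
\end{equation}
In this range of radii, the ball of radius $\rho$ about $x$ has measure $\asymp\rho^D$.

\medskip
\noindent{\bf The random walk.} For a linear similarity $A=rO$, set $z(A)=r^{-d/(d+1)}\diag(A,1)$. This is a homomorphism, with $z(tI_d)=a(t)$ and $z(A)u(s)z(A)^{-1}=u(As)$. Linear similarities carry the bi-invariant distance $|\log(r/r')|+\|O-O'\|$. Write $\kg=\kg_-\oplus\kg_0\oplus\kg_+$ for the lower-left, block diagonal and upper-right parts, with blocks of sizes $d$ and $1$. The map $\Ad z(A)$ preserves these three orthogonal spaces and multiplies their norms by $r^{-1}$, $1$ and $r$.

For a similarity $\phi$, put $A_\phi=r_\phi O_\phi$ and $g_\phi=z(A_\phi)^{-1}u(b_\phi)$. Then
\begin{equation}\label{cocycle}
u(\phi(s))=z(A_\phi)u(s)g_\phi,\qquad g_{\phi\circ\phi'}=g_{\phi'}g_\phi.
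\end{equation}
A \emph{word} is a finite sequence $\omega=(\phi_1,\dots,\phi_n)$ of similarities. The symbols $A_\omega,r_\omega,b_\omega,g_\omega$ refer to $\phi_1\circ\dots\circ\phi_n$. Under $\P$, the letters $\phi_1,\phi_2,\dots$ are independent with law $\lambda$, and $A_n,r_n,b_n,g_n$ refer to the first $n$ letters. The walk started at $x\in X$ is $x_n=g_nx$.

\medskip
\noindent{\bf Lyapunov exponent.} By \cite[Theorem 2.5]{BP}, an irreducible random affine recursion with finite logarithmic moments has a stationary probability measure only if its top Lyapunov exponent is negative. Here this means
\begin{equation}\label{lyap}
\ell:=-\E\log r_1>0.
\end{equation}

\medskip
\noindent{\bf Asymptotic notations.} Constants in $O(\cdot)$, $\ll$ and $\asymp$ may depend on $\lambda$ and on parameters that have been fixed. The letter $c$ denotes a small positive constant of the same kind, which may change from line to line.

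\section{Moments and finite approximation}\label{S3}

We collect two standard consequences of \eqref{lyap} and the moment assumption.

\begin{lemma}[Moments]\label{moments}
The sequence $b_n$ converges almost surely to a variable $b_\infty$ of law $\sigma$. For all small $\gamma>0$ we have $\E r_1^\gamma<1$ and
\[\sup_{n\leq\infty}\E\|b_n\|^\gamma<\infty,\qquad\E\|b_\infty-b_n\|^\gamma\ll\E r_n^\gamma=(\E r_1^\gamma)^n.\]
Moreover, $\sigma$ is not carried by an affine hyperplane.
\end{lemma}

\begin{proof}
The derivative of $\gamma\mapsto\E r_1^\gamma$ at $0$ is $-\ell$. Convergence and both bounds follow from $b_n=\sum_{i<n}A_ib_{\phi_{i+1}}$ and the subadditivity of $y\mapsto y^\gamma$. If $s$ has law $\sigma$ and is independent of the letters, then $b_n+A_ns$ has law $\sigma$ and tends to $b_\infty$. Finally, almost every $\phi$ maps $\supp\sigma$ into itself, hence preserves its affine hull. By irreducibility this hull is $\R^d$.
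\end{proof}

\begin{lemma}[Large deviations]\label{ldp}
For every $\eps>0$ there is $c>0$ such that $\P(|\log r_n+\ell n|>\eps N)\leq2e^{-cN}$ whenever $0\leq n\leq N$.
\end{lemma}

\begin{proof}
Apply Markov's inequality, using $\log\E(e^\ell r_1)^{y}=O(y^2)$ for small real $y$.
\end{proof}

\section{Regularity of self-similar measures}\label{S4}

The aim of this section is to show that long sums of independent copies of $\sigma$ have almost full dimension. Let $\sigma_m$ be the law of $s_1-s_2+\dots+s_{2m-1}-s_{2m}$, where the $s_i$ are independent with law $\sigma$.

\begin{proposition}[Flattening]\label{flat}
For every $\eps>0$ there is $m\geq1$ such that every ball of radius $\rho\leq1$ has $\sigma_m$-measure $O(\rho^{d-\eps})$.
\end{proposition}

\subsection{Flattening}
Stationarity says that $\hs(\xi)=\int e^{i\langle\xi,s\rangle}\dd\sigma(s)$ satisfies
\begin{equation}\label{fourier}
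\hs(\xi)=\E\bigl[e^{i\langle\xi,b_n\rangle}\hs(A_n^\top\xi)\bigr].
\end{equation}

\begin{lemma}\label{gap}
As $T\to\infty$, we have $\inf_{1\leq\|\eta\|\leq T}(1-|\hs(\eta)|)\geq T^{-o(1)}$.
\end{lemma}

\begin{proof}
The restriction of $\sigma$ to a large ball is not carried by a hyperplane. Hence, for small $\xi$,
\[1-|\hs(\xi)|^2=\iint(1-\cos\langle\xi,s-s'\rangle)\dd\sigma(s)\dd\sigma(s')\gg\|\xi\|^2.\]
Fix $\kappa>0$ and let $n=\lceil\ell^{-1}\log(\|\eta\|T^{2\kappa})\rceil$. For large $T$, Lemma~\ref{ldp} gives $r_n\|\eta\|\in[T^{-3\kappa},T^{-\kappa}]$ with probability at least $1/2$. By \eqref{fourier},
$1-|\hs(\eta)|\geq\E[1-|\hs(A_n^\top\eta)|]\gg T^{-6\kappa}$.
\end{proof}

The idea is that \eqref{fourier} shows some cancellation at all frequencies except a sparse set, and that a high power amplifies this cancellation.

\begin{proof}[Proof of Proposition~\ref{flat}]
Fix $\eps'\in(0,\ell)$ and write $\|\cdot\|_2$ for the norm of $L^2(\P)$. Choose $\gamma\in(0,1)$, and then $\beta>0$, so small that
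\[\|r_1^\gamma\|_2\leq e^{-\gamma(\ell-\eps'/2)},\qquad\beta\sup_{n\leq\infty}(\E\|b_n\|^{2\gamma})^{1/2}\leq1/8.\]
Let $n$ be large and $T=e^{(\ell-\eps')n}$, so that $T^\gamma\|r_n^\gamma\|_2\leq e^{-\gamma\eps'n/2}$. Define
\[\Lambda(\xi)=\beta\sup_{\eta\neq0}\frac{|\hs(\xi+\eta)-\hs(\xi)|}{\|\eta\|^\gamma},\qquad\Phi=\max(|\hs|,\Lambda),\qquad\Psi(\xi)=\|\Phi(A_n^\top\xi)\|_2.\]
Since $|e^{iy}-1|\leq2|y|^\gamma$, we have $\Phi\leq1$. By \eqref{fourier} and Cauchy--Schwarz,
\begin{equation}\label{LY}
|\hs(\xi)|\leq\Psi(\xi),\qquad\Lambda(\xi)\leq\E\bigl[(2\beta\|b_n\|^\gamma+r_n^\gamma)\Phi(A_n^\top\xi)\bigr]\leq\tfrac12\Psi(\xi).
\end{equation}
In particular $\Phi\leq\Psi$.

\smallskip
\emph{Step 1. For each large $n$ there is $\delta\in(0,1/2)$ such that no two points of $\mathcal R=\{\Phi>(1-\delta)\Psi\}$ are at a distance in $[1,T]$.}

Let $\xi$ and $\xi+\eta$ be two such points, labelled so that $\Psi(\xi)\leq\Psi(\xi+\eta)$. By \eqref{LY}, $\Phi=|\hs|$ on $\mathcal R$ and $\Psi(\xi)>0$. Put $w=e^{i\langle\xi,b_n\rangle}\hs(A_n^\top\xi)$ and $v=e^{i\langle\eta,b_n\rangle}$. Then $\|w\|_2\leq\Psi(\xi)$ and
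\[\hs(\xi)=\E w,\qquad|\hs(\xi+\eta)-\E[wv]|\leq\beta^{-1}T^\gamma\|r_n^\gamma\|_2\Psi(\xi),\qquad|\E v-\hs(\eta)|\ll T^\gamma\E r_n^\gamma.\]
For suitable complex numbers $\zeta,\zeta'$ of modulus $1$,
\[|\E w|+|\E[wv]|=\E[w(\zeta+\zeta'v)]\leq\Psi(\xi)\,(2+2|\E v|)^{1/2}.\]
Both $|\hs(\xi)|$ and $|\hs(\xi+\eta)|$ exceed $(1-\delta)\Psi(\xi)$, so
\[1-\delta\leq\Bigl(\frac{1+|\hs(\eta)|}2\Bigr)^{1/2}+O(e^{-\gamma\eps'n/2}).\]
By Lemma~\ref{gap}, the right side is at most $1-e^{-o(n)}$, uniformly in $\xi$ and $\eta$. This is impossible for $n$ large and $\delta$ small in terms of $n$.

\smallskip
\emph{Step 2. Induction on scales.} Take $m$ so large that $(1-\delta)^{2m}\leq T^{-d}$. Let $F(R)$ be the supremum of $\sum_{\xi\in\Xi}\Phi(\xi)^{2m}$ over $1$-separated subsets $\Xi$ of $\{\|\xi\|\leq R\}$. Trivially $F(R)\ll1+R^d$.

A $\rho$-separated set has at most $(1+2/\rho)^d$ points in any unit ball, so it can be split greedily into at most that many $1$-separated sets. Now $A_n^\top\Xi$ is $r_n$-separated, and $A_n^\top(\Xi\cap\mathcal R)$ is $r_nT$-separated by Step 1. Set $\mu=1$ on $\mathcal R$ and $\mu=1-\delta$ elsewhere. We get
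\[\sum_{\xi\in\Xi}\mu(\xi)^{2m}\Phi(A_n^\top\xi)^{2m}\leq KF(r_nR),\qquad\text{where }K=2\Bigl(1+\frac2{r_nT}\Bigr)^d.\]
Since $\Phi(\xi)^2\leq\E[\mu(\xi)^2\Phi(A_n^\top\xi)^2]$, Minkowski's inequality with exponent $m$ gives
\[F(R)^{1/m}\leq\E\bigl[(KF(r_nR))^{1/m}\bigr].\]
Iterating $j$ times and then using the trivial bound, we find
\[F(R)^{1/m}\ll\bigl(\E K^{1/m}\bigr)^j+R^{d/m}\bigl(\E(Kr_n^d)^{1/m}\bigr)^j.\]
By the law of large numbers in $L^1$, $\E\log K=d\eps'n+o(n)$. Fix $n$ so that Step 1 holds and $\E\log K<2d\eps'n$. As $m\to\infty$,
\[m\log\E K^{1/m}\to\E\log K,\qquad m\log\E(Kr_n^d)^{1/m}\to\E\log K-d\ell n.\]
So for a large fixed $m$ we have $F(e^{\ell nj})\ll e^{2d\eps'nj}$ for all $j$. That is, $F(R)\ll R^{2d\eps'/\ell}$ for $R\geq1$.

Averaging over translates of $\Z^d$ gives $\int_{\|\xi\|\leq R}|\hs|^{2m}\leq F(R)$. Majorize the indicator of the unit ball by a Schwartz function with Fourier transform supported in the unit ball. After rescaling, the $\sigma_m$-measure of a ball of radius $\rho$ is
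\[\ll\rho^d\int_{\|\xi\|\leq1/\rho}|\hs(\xi)|^{2m}\dd\xi\ll\rho^{d-2d\eps'/\ell}.\]
As $\eps'$ is arbitrary, this proves the proposition.
\end{proof}

\subsection{Finite time consequences}

\begin{corollary}\label{finite}\leavevmode
\begin{enumerate}
\item[(i)] For every proper affine subspace $\mathcal L\subset\R^d$, every $\rho>0$ and $n\leq\infty$,
\[\P(\dist(b_n,\mathcal L)\leq\rho)\ll\rho^c+e^{-cn}.\]
\item[(ii)] Let $\eps,m$ be as in Proposition~\ref{flat}. Let $\omega_1,\dots,\omega_{2m}$ be independent words of law $\lambda^{\otimes n}$ and $S=\sum_i(-1)^{i-1}b_{\omega_i}$. Uniformly in $n$, $y\in\R^d$ and $\rho\leq1$,
\[\P\bigl(\|S-y\|\leq\rho\ \text{ and }\ \max\nolimits_ir_{\omega_i}\leq\rho\bigr)\ll\rho^{d-\eps}.\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Assume $\rho\leq1$ and take the integer $m$ given by $\eps=1/2$. If $2m$ points are $\rho$-close to $\mathcal L$, their alternating sum is $2m\rho$-close to a fixed linear hyperplane. Cover the part of this slab within distance $R\geq1$ of the origin by $\rho$-balls. With Lemma~\ref{moments}, this gives
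\[\P(\dist(b_\infty,\mathcal L)\leq\rho)^{2m}\ll R^{-\gamma}+(R/\rho)^{d-1}\rho^{d-1/2}.\]
The choice $R=\rho^{-1/(2d)}$ settles $n=\infty$. For finite $n$, use $\P(\|b_\infty-b_n\|>e^{-cn})\ll e^{-cn}$, which also follows from Lemma~\ref{moments}.

(ii) Let $s_i$ be further independent variables of law $\sigma$. The alternating sum of the points $b_{\omega_i}+A_{\omega_i}s_i$ has law $\sigma_m$. Choose $C$ such that $\sum_i\|s_i\|\leq C$ with probability at least $1/2$. The probability in (ii) is at most twice the $\sigma_m$-measure of the ball of radius $(1+C)\rho$ about $y$.
\end{proof}

\section{Effective recurrence of the walk}\label{S5}

We next control excursions into the cusp, by the method of \cite{EM,EMM}.

\begin{proposition}\label{rec}
There are $\delta,c\in(0,1)$ such that for all $x\in X$ and $n\geq0$,
\[\E\hgt(x_n)^\delta\ll e^{-cn}\hgt(x)^\delta+1.\]
\end{proposition}

\begin{proof}
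Let $\|g\|_*$ be the largest operator norm of $g^{\pm1}$ on the exterior powers of $\R^{d+1}$. By submultiplicativity, $\log\|g_n\|_*$ has a finite exponential moment and has $L^2$-norm $O(n)$.

Let $1\leq i\leq d$ and let $w\in\bigwedge^i\R^{d+1}$ be a unit vector. Write $w=w_1+w_2\wedge e_{d+1}$ with $w_1\in\bigwedge^i\R^d$ and $w_2\in\bigwedge^{i-1}\R^d$. Projecting to $\bigwedge^i\R^d$ gives
\[\|g_nw\|\geq r_n^{-i/(d+1)}\|w_1+w_2\wedge b_n\|.\]
Since $i\leq d$, some coordinate of $s\mapsto w_1+w_2\wedge s$ is an affine function with a coefficient of size $\gg1$. Its absolute value at $b_n$ exceeds $1/n$ with probability $1-o(1)$, uniformly in $w$. This follows from Corollary~\ref{finite}(i) if its linear part has norm at least $n^{-1/2}$, and from Lemma~\ref{moments} otherwise. The exceptional event contributes $o(n)$ to $\E\log\|g_nw\|$, by the $L^2$ bound. Hence $\E\log\|g_nw\|\geq\ell n/(d+1)-o(n)$.

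Fix $n_0$ for which this is at least $1$, and put $g=g_{n_0}$. From $e^{-y}\leq1-y+y^2e^{|y|}$ we get, for small $\delta>0$ and all nonzero $w\in\bigwedge^i\R^{d+1}$,
\[\E\|gw\|^{-\delta}\leq(1-\delta/2)\|w\|^{-\delta}.\]

For a subspace $L$ spanned by vectors of $x$, let $|L|$ be the covolume of $x\cap L$ in $L$. Recall that $|L|\,|L'|\geq|L\cap L'|\,|L+L'|$, see \cite[Lemma 5.6]{EMM}. If $L$ realizes $\hgt_i(x)$, every other such $L'$ of dimension $i$ therefore satisfies $|L'|^{-2}\leq\hgt_{i-j}(x)\hgt_{i+j}(x)$ for some $j\geq1$. It follows that
\[\E\hgt_i(gx)^\delta\leq(1-\delta/2)\hgt_i(x)^\delta+\E\|g\|_*^\delta\,\max_{j\geq1}\bigl(\hgt_{i-j}(x)\hgt_{i+j}(x)\bigr)^{\delta/2}.\]
For $\eta\in(0,1)$, set $V=\sum_{i=0}^{d+1}\eta^{i(d+1-i)}\hgt_i^\delta$. Then
$\eta^{i(d+1-i)}(\hgt_{i-j}\hgt_{i+j})^{\delta/2}\leq\eta^{j^2}V$.
So for small $\eta$ we have $\E V(gx)\leq(1-\delta/4)V(x)+2$. Since $V\asymp\hgt^\delta$, iteration proves the proposition for multiples of $n_0$. The bound $\hgt(g'x)\leq\|g'\|_*\hgt(x)$ handles the remaining steps.
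\end{proof}

\section{High dimension}\label{S6}

In this section we prove that the walk avoids any set of less than full dimension, except with exponentially small probability.

\begin{proposition}[High dimension]\label{highdim}
For every $\eps>0$ there is $c>0$ with the following property. Suppose that $k\geq1/c$, $n\geq k/c$ and $\hgt(x)\leq e^{cn}$. If $B\subset X$ is a union of at most $e^{(D-\eps)k}$ balls of radius $e^{-k}$, then $\P(x_n\in B)\leq e^{-ck}$.
\end{proposition}

We argue along a sequence of counterexamples. Accordingly, all objects in this section depend on a real parameter $k$ that tends to infinity along a sequence, except for exponents such as $\kappa,\tau,\eps$, which are fixed. We write $y\lesssim y'$ for $y\leq e^{o(k)}y'$. All $o(k)$ terms are deterministic.

\subsection{Entropy}

We write $H$ for Shannon entropy and $I$ for mutual information; see \cite{Gray} for their properties on standard Borel spaces.

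For $\kappa>0$, fix a maximal $e^{-\kappa k}$-separated subset of $X$, and let $[y]_\kappa$ be its point nearest to $y$, with ties broken by an enumeration. We use the same notation in Euclidean spaces and for linear similarities. If a random point $Y\in X$ satisfies $\hgt(Y)\lesssim1$, then $[Y]_\kappa$ takes $O(e^{D\kappa k})$ values, by \eqref{chart} and a volume count.

We say that a random variable $\Theta$ \emph{determines} a discrete variable $V$ if each value of $\Theta$ is compatible with at most $e^{o(k)}$ values of $V$. In that case $H(V\mid\Theta)=o(k)$. For example, $\Theta$ determines $[Y]_\kappa$ if it confines $Y$ to a set of diameter $\lesssim e^{-\kappa k}$.

If $\omega$ is a random word of length $n$, with any law, let $\KL(\omega\mid\Theta)$ be the relative entropy of its conditional law given $\Theta$ with respect to $\lambda^{\otimes n}$, averaged over $\Theta$. This quantity is non-negative, and the chain rule gives
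\begin{align}
\KL(\omega\mid\Theta,\Theta')&=\KL(\omega\mid\Theta)+I(\omega;\Theta'\mid\Theta),\label{E1}\\
\KL(\omega\omega'\mid\Theta)&=\KL(\omega\mid\Theta)+\KL(\omega'\mid\Theta,\omega).\label{E2}
\end{align}
Here $\omega\omega'$ is the concatenation. In particular, conditioning increases $\KL$, and $I(\omega;\Theta)\leq\KL(\omega\mid\Theta)$.

Relative entropy decreases on passing to a partition, which gives two more inequalities. For any set $E$ of words,
\begin{equation}\label{E3}
\operatorname{Prob}(\omega\in E)\log\bigl(1/\lambda^{\otimes n}(E)\bigr)\leq\KL(\omega)+\log2.
\end{equation}
If $\omega\in E$ almost surely, and $V$ is a discrete function of $\omega$ with $\lambda^{\otimes n}(E\cap\{V=v\})\leq p$ for all $v$, then
\begin{equation}\label{E4}
H(V\mid\Theta)\geq\log(1/p)-\KL(\omega\mid\Theta).
\end{equation}

\begin{definition}
A \emph{step of duration $\tau>0$} is a pair $(Y,\omega)$, made of a random point of $X$ and a random word of deterministic length $\tau k/\ell+O(1)$, such that $\KL(\omega\mid Y)=o(k)$ and, almost surely,
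\[r_\omega=e^{-\tau k+o(k)},\qquad\|b_\omega\|\lesssim1,\qquad\hgt(Y)\lesssim1,\qquad\hgt(g_\omega Y)\lesssim1.\]
With $Z=g_\omega Y$, the information \emph{revealed} and \emph{forgotten} by the step at scale $\kappa$ is
\[H^+_\kappa(Y,\omega)=H([Z]_\kappa\mid[Y]_\kappa,\omega),\qquad H^-_\kappa(Y,\omega)=H([Y]_\kappa\mid[Z]_\kappa,\omega).\]
\end{definition}

Expand $H([Y]_\kappa,[Z]_\kappa\mid\omega)$ in two ways and use $I(\omega;Y)=o(k)$. This gives
\begin{equation}\label{balance}
H([Z]_\kappa)=H([Y]_\kappa)+H_\kappa^+-H_\kappa^-+I(\omega;[Z]_\kappa)+o(k).
\end{equation}

\subsection{Inequalities from a projective frame}

A step reveals at least a fraction $1/(d+2)$ of the entropy at the next finer scales. It forgets at most the same fraction of the entropy at the preceding scales.

\begin{lemma}[Frame inequalities]\label{frame}
Let $(Y,\omega)$ be a step of duration $\tau$, and let $\kappa\geq2\tau$. Then
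\begin{align}
(d+2)H_\kappa^+&\geq H([Y]_{\kappa+\tau})-H([Y]_\kappa)-o(k),\label{plus}\\
(d+2)H_\kappa^-&\leq H([Y]_\kappa)-H([Y]_{\kappa-\tau})+o(k).\label{minus}
\end{align}
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_{d+2}$ be conditionally independent copies of $\omega$ given $Y$. Write $\Omega$ for their concatenation and $Z_i=g_{\omega_i}Y$. By \eqref{E2}, $\KL(\Omega\mid Y)=o(k)$, so both $\KL(\Omega)$ and $I(\Omega;Y)$ are $o(k)$.

We may compute $H^\pm_\kappa$ with any of the pairs $(Y,\omega_i)$. Conditioning further on $\Omega$ changes each entropy in the lemma by at most $I(\Omega;Y)$. For instance, $H^-_\kappa$ changes by
\[I([Y]_\kappa;\Omega\mid[Z_i]_\kappa,\omega_i)\leq I(Y;\Omega\mid\omega_i)\leq I(Y;\Omega).\]
Moreover, all these entropies are $O(k)$ for every value of $\Omega$. It is thus enough to prove the following for the conditional law given $\Omega$, uniformly over a set of values of $\Omega$ of probability $1-o(1)$:
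\begin{align}
\sum\nolimits_iH([Z_i]_\kappa\mid[Y]_\kappa)&\geq H([Y]_{\kappa+\tau})-H([Y]_\kappa)-o(k),\label{plus2}\\
\sum\nolimits_iH([Y]_\kappa\mid[Z_i]_\kappa)&\leq H([Y]_\kappa)-H([Y]_{\kappa-\tau})+o(k).\label{minus2}
\end{align}

\emph{The frame.} For fixed $\eps>0$, consider the event that some $b_{\omega_i}$ is $e^{-\eps k}$-close to the affine span of $d$ of the others. For independent letters of law $\lambda$, its probability is $O(e^{-ck})$ by Corollary~\ref{finite}(i). By \eqref{E3}, its actual probability is $o(1)$. Let $\eps\to0$ slowly and fix $\Omega$ outside this event. The vectors
\[v_i=u(-b_{\omega_i})e_{d+1}=(-b_{\omega_i},1)\]
then have norm $\lesssim1$, and any $d+1$ of them have a determinant of absolute value $e^{o(k)}$. By Cramer's rule, there is a matrix $h$ with $\|h^{\pm1}\|\lesssim1$ that sends the lines $\R v_i$ to the lines spanned by $e_1,\dots,e_{d+1}$ and $e_1+\dots+e_{d+1}$. Define
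\[\kp_i=\Ad u(-b_{\omega_i})(\kg_-\oplus\kg_0)=\{M\in\kg:Mv_i\in\R v_i\},\qquad\kn_i=\Ad u(-b_{\omega_i})\kg_-.\]
A matrix having all the $v_i$ as eigenvectors is scalar, so $\bigcap_i\kp_i=0$. The space $\kn_i$ is the annihilator of $\kp_i$ for the form $\operatorname{tr}(MM')$, so $\sum_i\kn_i=\kg$. This sum is direct because $\dim\kn_i=d$ and $D=d(d+2)$. Let $\pi_i:\kg\to\kn_i$ be the associated projections. Conjugation by $h$ takes the whole configuration to a fixed one, whence
\begin{equation}\label{transverse}
\|M\|\lesssim\max_i\dist(M,\kp_i)\quad\text{for all }M\in\kg,\qquad\|\pi_i\|\lesssim1.
\end{equation}

Put $\delta=e^{-\kappa k}$ and $\rho=e^{-\tau k}$, so $\delta\leq\rho^2$. Suppose that two values $y,y'$ of $Y$ give the same $[Z_i]_\kappa$. Then $y'=\exp(M)y$ for some $M$ with $\|\Ad(g_{\omega_i})M\|\ll\delta$. The components of $\Ad u(b_{\omega_i})M$ in $\kg_-,\kg_0,\kg_+$ therefore have norms $\lesssim\delta/\rho,\ \delta,\ \delta\rho$ respectively. That is,
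\begin{equation}\label{box}
\|M\|\lesssim\delta/\rho,\qquad\dist(M,\kn_i)\lesssim\delta,\qquad\dist(M,\kp_i)\lesssim\delta\rho.
\end{equation}
By \eqref{chart}, $M$ is the only solution of $y'=\exp(M)y$ with $\|M\|\lesssim\delta/\rho$.

\smallskip
\emph{Proof of \eqref{plus2}.} If $y,y'$ give the same $[Z_i]_\kappa$ for every $i$, then \eqref{transverse} and \eqref{box} yield $\|M\|\lesssim\delta\rho$. So the tuple $([Z_i]_\kappa)_i$ determines $[Y]_{\kappa+\tau}$, and \eqref{plus2} follows from subadditivity of entropy.

\smallskip
\emph{Proof of \eqref{minus2}.} Let $C=[Y]_{\kappa-\tau}$. Write $Y=\exp(V)C$ with $\|V\|\ll\delta/\rho$, and set $V_j=[\pi_jV]_\kappa$. By \eqref{chart} and \eqref{transverse}, the variables $[Y]_\kappa$ and $(C,V_1,\dots,V_{d+2})$ determine each other.

By \eqref{box}, $[Z_i]_\kappa$ determines $C$. Suppose that $y,y'$ give the same $[Z_i]_\kappa$ and the same $C$. Their coordinates satisfy $\exp V'=\exp M\exp V$, so $\|V'-V-M\|\lesssim(\delta/\rho)^2\leq\delta$. Since $M$ is $\lesssim\delta$ away from $\kn_i$, we get $\|\pi_j(V'-V)\|\lesssim\delta$ for $j\neq i$. Thus $[Z_i]_\kappa$ determines $(C,(V_j)_{j\neq i})$, and
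\[H([Y]_\kappa\mid[Z_i]_\kappa)\leq H(V_i\mid C,(V_j)_{j\neq i})+o(k)\leq H(V_i\mid C,(V_j)_{j<i})+o(k).\]
By the chain rule, the last terms sum to $H(C,V_1,\dots,V_{d+2})-H(C)+o(k)$. This is \eqref{minus2}.
\end{proof}

\subsection{Entropy gain}

The next lemma says that if $u(b_{\omega'})Y$ carries little information about $\omega'$, then a step from $Y$ reveals information at almost the maximal rate $d$.

\begin{lemma}[Entropy gain]\label{gain}
Let $(Y,\omega)$ and $(Y,\omega')$ be steps of durations $\tau$ and $3\tau$. Let $W$ be a random point of $X$ with $\dist(W,u(b_{\omega'})Y)\lesssim e^{-3\tau k}$. For $\eps,m$ as in Proposition~\ref{flat},
\[H^+_{2\tau}(Y,\omega)\geq(d-3\eps)\tau k-m\KL(\omega'\mid W)-o(k).\]
\end{lemma}

\begin{proof}
We build a Markov chain that goes back and forth between $Y$ and $W$. Let $Y_0$ have the law of $Y$. For $i=1,\dots,m$ in turn:
\begin{itemize}
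\item draw $(\omega_{2i-1},W_i)$ from the law of $(\omega',W)$ given $Y=Y_{i-1}$;
\item draw $(\omega_{2i},Y_i)$ from the law of $(\omega',Y)$ given $W=W_i$.
\end{itemize}
Both $(Y_{i-1},\omega_{2i-1},W_i)$ and $(Y_i,\omega_{2i},W_i)$ have the law of $(Y,\omega',W)$. Finally, draw a word from the law of $\omega$ given $Y=Y_m$. We call it $\omega$ again and put $Z=g_\omega Y_m$. The step $(Y_m,\omega)$ has the same law as the original one.

Let $S=\sum_i(-1)^{i-1}b_{\omega_i}$. The points $u(b_{\omega_{2i-1}})Y_{i-1}$ and $u(b_{\omega_{2i}})Y_i$ are both close to $W_i$, and all the translations have size $\lesssim1$. Hence
\begin{equation}\label{translate}
\|S\|\lesssim1,\qquad\dist(Y_m,u(S)Y_0)\lesssim e^{-3\tau k}.
\end{equation}
Apply \eqref{E2}, and condition each word on all earlier draws. This gives
\[\KL(\omega_1\cdots\omega_{2m}\mid Y_0)\leq m\KL(\omega'\mid Y)+m\KL(\omega'\mid W)=m\KL(\omega'\mid W)+o(k).\]
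By \eqref{E4} and Corollary~\ref{finite}(ii), used with $\rho=e^{-3\tau k+o(k)}$,
\[H([S]_{3\tau}\mid Y_0)\geq3(d-\eps)\tau k-m\KL(\omega'\mid W)-o(k).\]
Set $\Theta=(Y_0,\omega,[S]_{2\tau})$. We have $I(\omega;Y_0,S)\leq I(\omega;Y_m)=o(k)$ and $H([S]_{2\tau})\leq2d\tau k+o(k)$. Therefore
\begin{equation}\label{lowerS}
H([S]_{3\tau}\mid\Theta)\geq(d-3\eps)\tau k-m\KL(\omega'\mid W)-o(k).
\end{equation}

We claim that $(\Theta,[Z]_{2\tau})$ determines $[S]_{3\tau}$. Let $S,S'$ be two values compatible with these data, and put $w=A_\omega^{-1}(S'-S)$. Since $[S]_{2\tau}=[S']_{2\tau}$, we have $\|w\|\lesssim e^{-\tau k}$. By \eqref{translate} and $\|\Ad g_\omega\|\lesssim e^{\tau k}$, the points
\[y=g_\omega u(S)Y_0\qquad\text{and}\qquad u(w)y=g_\omega u(S')Y_0\]
are both at distance $\lesssim e^{-2\tau k}$ from $[Z]_{2\tau}$. In particular $\hgt(y)\lesssim1$, and \eqref{chart} gives $\|w\|\lesssim e^{-2\tau k}$. So $\|S'-S\|\lesssim e^{-3\tau k}$, which proves the claim.

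By \eqref{translate}, $\Theta$ also determines $[Y_m]_{2\tau}$. Consequently
\[H([S]_{3\tau}\mid\Theta)\leq H([Z]_{2\tau}\mid\Theta)+o(k)\leq H([Z]_{2\tau}\mid[Y_m]_{2\tau},\omega)+o(k).\]
Together with \eqref{lowerS}, this proves the lemma.
\end{proof}

\subsection{The extremal sequence}

\begin{proof}[Proof of Proposition~\ref{highdim}]
Call $a\geq0$ \emph{admissible} if there is a sequence of quadruples $(k,n,x,B)$ with
\[k\to\infty,\qquad n/k\to\infty,\qquad\log\hgt(x)=o(n),\qquad\P(x_n\in B)\geq e^{-o(k)},\]
where $B$ is a union of at most $e^{ak+o(k)}$ balls of radius $e^{-k}$. If the proposition fails, some $a<D$ is admissible. By a diagonal argument there is then a least admissible number $\alpha<D$. Fix a sequence realizing it. We will show that $\alpha\geq D$.

\smallskip
\emph{Step 1. Conditioning.} Rescale the last part of the trajectory by setting
\[Y_t=x_{n-\lfloor(2-t)k/\ell\rfloor}\qquad(0\leq t\leq2).\]
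For $t\leq t'$, let $\omega_{t,t'}$ be the block of letters leading from $Y_t$ to $Y_{t'}$. Proposition~\ref{rec} gives $\E\hgt(Y_t)^\delta\ll1$. Use also Lemmas~\ref{moments} and~\ref{ldp}, and a union bound over the $O(k^2)$ blocks. For each fixed $\eps>0$, outside an event of probability $O(e^{-ck})$, we have for all $t\leq t'$
\begin{equation}\label{typical}
\hgt(Y_t)\leq e^{\eps k},\qquad\|b_{\omega_{t,t'}}\|\leq e^{\eps k},\qquad|\log r_{\omega_{t,t'}}+(t'-t)k|\leq\eps k.
\end{equation}
Let $\eps\to0$ so slowly that the event $\mathcal E=\{x_n\in B\text{ and \eqref{typical} holds}\}$ has probability $e^{-o(k)}$. \emph{From now on, all laws and entropies are taken under $\P(\,\cdot\mid\mathcal E)$.}

We have $\KL(\phi_1,\dots,\phi_n)=-\log\P(\mathcal E)=o(k)$. Since $Y_t$ is a function of the letters before $\omega_{t,t'}$, \eqref{E1} and \eqref{E2} give $\KL(\omega_{t,t'}\mid Y_t)=o(k)$. So for $t<t'$, the pair $(Y_t,\omega_{t,t'})$ is a step of duration $t'-t$.

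\smallskip
\emph{Step 2. Minimality forces equality.} Define the excess entropy
\[e(t,\kappa)=H([Y_t]_\kappa)-\alpha\kappa k.\]
For fixed $t\in[0,2]$ and $\kappa>0$, we have $e(t,\kappa)\geq-o(k)$. Indeed, let $0\leq a<\alpha$. At most $e^{a\kappa k}$ values of $[Y_t]_\kappa$ have probability at least $e^{-a\kappa k}$. Their total probability tends to $0$, since otherwise the balls of radius $e^{-\kappa k}$ about them would make $a$ admissible. Hence $H([Y_t]_\kappa)\geq(1-o(1))a\kappa k$.

Call $(t,\kappa)$ \emph{tight} if $e(t,\kappa)=o(k)$. The pair $(2,1)$ is tight because $Y_2\in B$. Suppose that $(t+\tau,\kappa)$ is tight, with $t\geq0$ and $0<\tau\leq\kappa/2$. By \eqref{balance} and Lemma~\ref{frame},
\[e(t+\tau,\kappa)\geq I(\omega_{t,t+\tau};[Y_{t+\tau}]_\kappa)+\frac{e(t,\kappa-\tau)+d\,e(t,\kappa)+e(t,\kappa+\tau)}{d+2}-o(k).\]
Every term on the right is at least $-o(k)$, so every term is $o(k)$. Thus $(t,\kappa)$ and $(t,\kappa-\tau)$ are tight, and
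\begin{equation}\label{noinfo}
I(\omega_{t,t+\tau};[Y_{t+\tau}]_\kappa)=o(k).
\end{equation}
Now \eqref{balance} reads $H^+_\kappa=H^-_\kappa+o(k)$, and \eqref{minus} gives
\begin{equation}\label{rate}
H^+_\kappa(Y_t,\omega_{t,t+\tau})\leq\frac{\alpha\tau k}{d+2}+o(k).
\end{equation}

For $\kappa\in(0,1]$, finitely many such moves lead from $(2,1)$ to $(1+\kappa,\kappa)$, and then to $(t,\kappa)$ for any $t\in[0,1]$. So all pairs in $[0,1]\times(0,1]$ are tight. Hence \eqref{noinfo} and \eqref{rate} hold whenever $t+\tau\leq1$ and $2\tau\leq\kappa\leq1$.

\smallskip
\emph{Step 3. Finding a block on which little is known.} Fix a large integer $L$, and put $\theta=1/(2L)$ and $\tau=\theta/3$. Cut the word $\Omega=\omega_{0,1/2}$ into $L$ blocks of duration $\theta$. Consider
\[\Theta=\bigl([Y_{1/2}]_1,\ [A_\Omega]_\theta\bigr).\]
The group of linear similarities has dimension at most $d^2$, so $H([A_\Omega]_\theta)\leq d^2\theta k+o(k)$. By \eqref{E1} and \eqref{noinfo},
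\[\KL(\Omega\mid\Theta)\leq\KL(\Omega)+I(\Omega;[Y_{1/2}]_1)+H([A_\Omega]_\theta)\leq d^2\theta k+o(k).\]
The chain rule \eqref{E2} shares this amount among the $L$ blocks. After passing to a subsequence, there is a fixed $t\in\{0,\theta,\dots,(L-1)\theta\}$ such that the block $\omega'=\omega_{t,t+\theta}$ satisfies
\begin{equation}\label{block}
\KL(\omega'\mid\Theta,\omega_{0,t})\leq d^2\theta k/L+o(k).
\end{equation}

The data $(\Theta,\omega_{0,t})$ locate the point $u(b_{\omega'})Y_t$. To see this, write $A'=A_{\omega_{0,t}}$ and $\omega''=\omega_{t,1/2}$. By the definition of $g_{\omega''}$,
\[u(b_{\omega''})Y_t=z(A'^{-1}A_\Omega)Y_{1/2}.\]
We therefore set
\[W=z(A'^{-1}[A_\Omega]_\theta)\,[Y_{1/2}]_1.\]
Rounding $Y_{1/2}$ causes an error $\lesssim e^{k/2}e^{-k}\leq e^{-\theta k}$. Rounding $A_\Omega$ causes an error $O(e^{-\theta k})$, because the distance on linear similarities is bi-invariant. Finally, $\|b_{\omega''}-b_{\omega'}\|=r_{\omega'}\|b_{\omega_{t+\theta,1/2}}\|\lesssim e^{-\theta k}$. Altogether,
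\[\dist(W,u(b_{\omega'})Y_t)\lesssim e^{-3\tau k}.\]
Since $W$ is a function of $(\Theta,\omega_{0,t})$, \eqref{block} gives $\KL(\omega'\mid W)\leq3d^2\tau k/L+o(k)$.

\smallskip
\emph{Step 4. Conclusion.} Let $\eps,m$ be as in Proposition~\ref{flat}. Apply Lemma~\ref{gain} to $Y=Y_t$, $\omega=\omega_{t,t+\tau}$, $\omega'$ and $W$, and compare with \eqref{rate} for $\kappa=2\tau$. Dividing by $\tau k$ and letting $k\to\infty$, we obtain
\[\frac\alpha{d+2}\geq d-3\eps-\frac{3md^2}L.\]
The integer $m$ does not depend on $L$. Letting $L\to\infty$ and then $\eps\to0$ gives $\alpha\geq d(d+2)=D$, a contradiction.
\end{proof}

\section{From high dimension to equidistribution}\label{S7}

Here we prove Theorem~\ref{equi} and a two-point version of it, along the lines of \cite{BHZ24,BHZ25}. Mixing shows that the starting points with a poor average form a set of small dimension, and Proposition~\ref{highdim} shows that the walk avoids this set.

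\begin{fact}[Decay of matrix coefficients; {\cite[Lemma 3]{Bek}, \cite[Section 6]{EMV}}]\label{mixing}
There are $c>0$ and $l\in\N$ such that for all $g\in G$ and all smooth $f_1,f_2$ on $X$ of mean zero,
\[|\langle f_1,f_2\circ g\rangle|\ll\|g\|^{-c}\mathcal S(f_1)\mathcal S(f_2).\]
Here $\mathcal S(f)$ is the sum of the $L^2(m_X)$-norms of the derivatives of $f$ of order at most $l$ along a fixed basis of $\kg$.
\end{fact}

For a smooth probability density $\chi$ supported in the unit ball of $G$, write $\chi*F(x)=\int\chi(h)F(hx)\dd h$. Putting the derivatives on $\chi$ gives
\begin{equation}\label{smooth}
\mathcal S(\chi*F)\ll\|\chi\|_{C^l}\|F\|_{L^2},\qquad\|\chi*F\|_{\Lip}\ll\|\chi\|_{C^1}\sup|F|.
\end{equation}
Taking $\chi$ at a scale that is a small negative power of $\|g\|$, we see that Fact~\ref{mixing} also holds with $\|\cdot\|_{\Lip}$ in place of $\mathcal S$, for a smaller $c$.

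For a linear similarity $A$, set $T_Af(x)=\int f(z(A)u(s)x)\dd\sigma(s)$, and abbreviate $T_t=T_{tI_d}$. Note that $T_{rO}f=T_r(f\circ z(O))$, where $z(O)$ is an isometry of $X$ preserving $m_X$. Stationarity and \eqref{cocycle} give
\begin{equation}\label{markov}
T_tf(x)=\E\,T_{tA_n}f(x_n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{equi}]
Assume $m_X(f)=0$ and $\|f\|_{\Lip}\leq1$. If $A$ has ratio $r\geq1$, then for some $c_0>0$,
\begin{equation}\label{L2}
\|T_Af\|_{L^2}^2=\iint\langle f,f\circ u(A(s-s'))\rangle\dd\sigma(s)\dd\sigma(s')\ll r^{-c_0}.
\end{equation}
Here we used mixing where $\|s-s'\|\geq r^{-1/2}$, and Corollary~\ref{finite}(i) on the rest.

Let $R$ be large and let $\mathcal A$ be the set of linear similarities with ratio in $[R,R^3]$. For $A\in\mathcal A$ we have $\|\Ad(z(A)u(s))\|\leq R^3(1+\|s\|)^2$. So by Lemma~\ref{moments} there is $\gamma>0$ such that
\begin{equation}\label{holder}
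|T_Af(y)-T_{A'}f(y')|\ll\dist(A,A')+(R^3\dist(y,y'))^\gamma\qquad(A,A'\in\mathcal A).
\end{equation}
Fix $\eta>0$ with $\eta<\gamma$, $(d+1)\eta<4$ and $(d^2+2)\eta<c_0/2$. Define
\[B=\Bigl\{y\in X:\hgt(y)\leq R^\eta,\ \sup_{A\in\mathcal A}|T_Af(y)|>R^{-\eta}\Bigr\}.\]
Choose a net $\mathcal A_0\subset\mathcal A$ whose mesh is a small multiple of $R^{-\eta}$, with $O(R^{d^2\eta}\log R)$ elements. By \eqref{holder}, the $R^{-4}$-neighbourhood of $B$ lies in $\bigcup_{A\in\mathcal A_0}\{|T_Af|>R^{-\eta}/2\}$. By \eqref{L2}, its measure is $O(R^{-c_0/2})$. By \eqref{chart}, $B$ is therefore covered by $O(R^{4D-c_0/2})$ balls of radius $R^{-4}$.

Let $c_1$ be the constant of Proposition~\ref{highdim} for $\eps=c_0/9$. We may assume that $t$ is large. Define $R,k,n$ by
\[t=R^{2+4\ell/c_1},\qquad e^k=R^4,\qquad n=\lceil k/c_1\rceil,\]
so that $te^{-\ell n}\asymp R^2$. We may also assume that $\hgt(x)$ is at most a small fixed power of $t$, as the theorem is otherwise trivial. Then $\hgt(x)\leq e^{c_1n}$, and $\E\hgt(x_n)^\delta\ll1$ by Proposition~\ref{rec}. By \eqref{markov},
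\[|T_tf(x)|\leq R^{-\eta}+\P(x_n\in B)+\P(\hgt(x_n)>R^\eta)+\P(tA_n\notin\mathcal A).\]
The three probabilities are $O(t^{-c})$, by Proposition~\ref{highdim}, Markov's inequality and Lemma~\ref{ldp} respectively.
\end{proof}

\noindent{\bf Double equidistribution.} Write $y_t(s)=a(t)u(s)\Z^{d+1}$.

\begin{proposition}\label{double}
There is $c>0$ such that for all bounded Lipschitz $f_1,f_2$ of mean zero and all $1\leq t_1\leq t_2$,
\[\Bigl|\int f_1(y_{t_1}(s))f_2(y_{t_2}(s))\dd\sigma(s)\Bigr|\ll|\langle f_1,f_2\circ a(t_2/t_1)\rangle|+\|f_1\|_{\Lip}\|f_2\|_{\Lip}\,t_2^{-c}.\]
\end{proposition}

\begin{proof}
Normalize $\|f_i\|_{\Lip}=1$. Put $\Delta=t_2/t_1$, and let $c_2$ be the exponent in Theorem~\ref{equi}. If $\Delta\leq t_1^{c_2/2}$, apply that theorem at time $t_1$ to $f_1\cdot(f_2\circ a(\Delta))$, whose Lipschitz norm is $O(\Delta)$. The error is $O(t_1^{-c_2/2})=O(t_2^{-c})$.

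Otherwise $\log\Delta\gg\log t_2$. Let $n=\lfloor\log(t_1t_2)/(2\ell)\rfloor$. By Lemma~\ref{ldp}, outside an event of probability $O(t_2^{-c})$,
\[t_1r_n\leq\Delta^{-1/4}\qquad\text{and}\qquad t_2r_n\geq\Delta^{1/4}.\]
Represent $s$ as $b_n+A_ns'$, with $s'$ independent of law $\sigma$. Since $y_{t_1}(s)=u(t_1A_ns')y_{t_1}(b_n)$, replacing $f_1(y_{t_1}(s))$ by $f_1(y_{t_1}(b_n))$ changes the integral by $O(t_2^{-c})$, by Lemma~\ref{moments}. The new factor does not depend on $s'$. By \eqref{cocycle}, the integral of $f_2(y_{t_2}(s))$ over $s'$ is $T_{t_2A_n}f_2(x_n)$, for the walk started at $\Z^{d+1}$. Theorem~\ref{equi} gives
\[|T_{t_2A_n}f_2(x_n)|\ll\min\bigl(1,\hgt(x_n)\Delta^{-c_2/4}\bigr)\leq\hgt(x_n)^\delta\Delta^{-\delta c_2/4}.\]
Take expectations and use Proposition~\ref{rec}.
\end{proof}

\section{Quantitative Khintchine dichotomy from equidistribution}\label{S8}

We deduce Theorem~\ref{main} from a strong law of large numbers for lattice point counts. For a bounded Borel set $E\subset\R^{d+1}$, let $|E|$ be its volume and let $N_E(x)$ be the number of nonzero points of the lattice $x$ in $E$. A \emph{box} is a product of bounded intervals of positive length.

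\begin{proposition}[Strong law]\label{slln}
Let $E$ be a box and $\tau>1$. Let $t_j\geq1$ and $v_j>0$ be sequences with $t_{j+1}\geq\tau t_j$ and $V_j:=\sum_{i\leq j}v_i\ll t_j$. Set
\[\rho_j=v_j^{1/(d+1)},\qquad N_j(s)=N_{\rho_jE}(y_{t_j}(s)).\]
If $\sum_jv_j<\infty$, then $\sum_jN_j(s)<\infty$ for $\sigma$-almost every $s$. Otherwise, $\sum_{j\leq J}N_j(s)\sim|E|V_J$ for $\sigma$-almost every $s$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{slln}]
If $\psi$ vanishes somewhere, the series converges and $W(\psi)$ is empty. So assume $\psi>0$, and extend it to real arguments by $\psi(y)=\psi(\lceil y\rceil)$. Fix $\tau>1$ and put
\[t_j=\tau^j/\psi(\tau^j),\qquad v_j=\tau^j\psi(\tau^j)^d,\]
starting from an index at which $t_j\geq1$. As $\psi$ is non-increasing, $t_{j+1}\geq\tau t_j$ and $V_j\ll\tau^j\ll t_j$. Dani's correspondence is the identity
\[a(t_j)u(s)(-p,q)=\rho_j\Bigl(\frac{qs-p}{\psi(\tau^j)},\frac q{\tau^j}\Bigr).\]
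Thus for $E=(-1,1)^d\times I$ with $I\subset\R_{>0}$, the number $N_j(s)$ counts the pairs $(p,q)$ with $q\in\tau^jI$ and $\|qs-p\|_\infty<\psi(\tau^j)$. Denote it by $N_j'(s)$ for $I=(\tau^{-1},1]$ and by $N_j''(s)$ for $I=(1,\tau]$.

Let $\mathcal N(s,n)$ be the counting function of Theorem~\ref{main}. For $\tau^J\leq n<\tau^{J+1}$, monotonicity of $\psi$ gives
\begin{gather*}
\sum_{j\leq J}N_j'(s)\leq\mathcal N(s,n)\leq O(1)+\sum_{j\leq J}N_j''(s),\\
(1-\tau^{-1})V_J\leq\sum_{q=0}^n\psi(q)^d\leq O(1)+(\tau-1)V_J.
\end{gather*}
If $\sum_q\psi(q)^d$ converges, so does $\sum_jv_j$, and $\mathcal N(s,\cdot)$ is almost surely bounded. If it diverges, the sums in the first line are almost surely asymptotic to $2^d(1-\tau^{-1})V_J$ and $2^d(\tau-1)V_J$. All limit points of $\mathcal N(s,n)/(2^d\sum_{q\leq n}\psi(q)^d)$ then lie in $[\tau^{-1},\tau]$. Let $\tau\to1$ along a sequence. This gives the asymptotic, and with it $\sigma(W(\psi))=1$.
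\end{proof}

To prove Proposition~\ref{slln} we use a moment of order $3/2$, which is finite even when $d=1$. Let $N^*_E(x)$ be the number of primitive points of $x$ in $E$.

\begin{fact}\label{rogers}
For every $d\geq1$ and every bounded Borel set $E$, the function $N_E^*$ has mean $|E|/\zeta(d+1)$ and variance $O(|E|)$ with respect to $m_X$.
\end{fact}

The mean is Siegel's formula. The variance bound is due to Rogers \cite{Rog} for $d\geq2$ and to Athreya--Margulis \cite{AM} for $d=1$; see also the introduction and Theorem 1 of \cite{KY}.

\begin{lemma}\label{threehalves}
We have $m_X(N_E)=|E|$ and $\int\bigl|N_E-|E|\bigr|^{3/2}\dd m_X\ll|E|$.
\end{lemma}

\begin{proof}
The identity $N_E=\sum_{i\geq1}N^*_{E/i}$ gives the mean. Let $h_i=N^*_{E/i}-m_X(N^*_{E/i})$. Both $\int|h_i|$ and $\int h_i^2$ are $O(|E|i^{-d-1})$, and by Cauchy--Schwarz so is $\int|h_i|^{3/2}$. Hence $\|h_i\|_{L^{3/2}}\ll|E|^{2/3}i^{-4/3}$. Now sum over $i$.
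\end{proof}

\begin{proof}[Proof of Proposition~\ref{slln}]
Choose boxes $E^-\subset E\subset E^+$ with volumes as close to $|E|$ as we like, and a smooth probability density $\chi$ on $G$ such that $E^-\subset hE\subset E^+$ for all $h\in\supp\chi$. Constants may depend on these choices. Put $G_j^\pm=N_{\rho_jE^\pm}$. Dilations commute with $G$, so every non-decreasing $\varphi$ satisfies
\begin{equation}\label{sandwich}
\chi*\varphi(G_j^-)\leq\varphi(N_{\rho_jE})\leq\chi*\varphi(G_j^+).
\end{equation}
Take for $\varphi$ the indicator of $(K,\infty)$. By Theorem~\ref{equi} and \eqref{smooth}, uniformly in $K\geq0$,
\begin{equation}\label{tail}
\sigma\{N_j>K\}\leq m_X\{G_j^+>K\}+O(t_j^{-c}).
\end{equation}
For $K=0$, the right side is $O(v_j+t_j^{-c})$. The convergent case follows from the Borel--Cantelli lemma. From now on, assume $V_j\to\infty$.

\smallskip
\emph{Truncation.} Put $K_j=2|E^+|V_j$. The mean $\mu_j=|E^\pm|v_j$ of $G_j^\pm$ is at most $K_j/2$. By Lemma~\ref{threehalves} and \eqref{tail},
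\[\sigma\{N_j>K_j\}\ll v_jV_j^{-3/2}+t_j^{-c}.\]
This is summable, so almost surely $N_j\leq K_j$ for large $j$. Fix a sign, and set $F_j=\min(G_j^\pm,K_j)$ and $f_j=\chi*F_j$. By \eqref{sandwich} with $\varphi=\min(\cdot,K_j)$, it suffices to prove that almost surely
\begin{equation}\label{goal}
\sum_{j\leq J}f_j(y_{t_j}(s))\sim|E^\pm|V_J.
\end{equation}
We have $|F_j-\mu_j|\leq\min(|G_j^\pm-\mu_j|,K_j)$, and $F_j\neq G_j^\pm$ only where $G_j^\pm-\mu_j\geq K_j/2$. So Lemma~\ref{threehalves} gives
\begin{equation}\label{truncated}
\|F_j-m_X(F_j)\|_{L^2}^2\leq\|F_j-\mu_j\|_{L^2}^2\ll v_jV_j^{1/2},\qquad|m_X(F_j)-\mu_j|\ll v_jV_j^{-1/2}.
\end{equation}
In particular, $\sum_{j\leq J}m_X(f_j)\sim|E^\pm|V_J$.

\smallskip
\emph{Variance.} Let $Z_j(s)=f_j(y_{t_j}(s))-m_X(f_j)$. Combine Proposition~\ref{double} with Fact~\ref{mixing}, \eqref{smooth} and \eqref{truncated}. For some $c\in(0,1)$ and all $i\leq j\leq J$,
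\[\Bigl|\int Z_iZ_j\dd\sigma\Bigr|\ll\tau^{-c(j-i)}(v_iv_j)^{1/2}V_J^{1/2}+V_j^2t_j^{-c}.\]
Since $2(v_iv_j)^{1/2}\leq v_i+v_j$, the first terms sum to $O(V_J^{3/2})$. Since $V_j\ll t_j$, the second term is $O(V_J^{2-c/2}t_j^{-c/2})$, and $\sum_jjt_j^{-c/2}<\infty$. Thus, once $V_J\geq1$,
\begin{equation}\label{variance}
\int\Bigl(\frac1{V_J}\sum_{j\leq J}Z_j\Bigr)^2\dd\sigma\ll V_J^{-c/2}.
\end{equation}

\smallskip
\emph{Almost sure convergence.} For each integer $n\geq1$, select the least and the greatest $J$ with $V_J\in[n^{4/c},(n+1)^{4/c})$, if there are any. The bound \eqref{variance} is summable over the selected indices, so \eqref{goal} holds almost surely along them. Every large $J$ lies between selected indices $J'\leq J''$ with $V_{J''}/V_{J'}\to1$. Both sides of \eqref{goal} are non-decreasing in $J$, so \eqref{goal} holds along all indices.
\end{proof}

\begin{remark}
The variants given in \cite[Section 9]{BHZ25} follow in the same way. One-sided inequalities correspond to replacing $(-1,1)^d$ by $[0,1)^d$. Primitive solutions correspond to replacing $N_E$ by $N_E^*$, which multiplies the main term by $\zeta(d+1)^{-1}$.
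\end{remark}

\end{document}
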